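\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\spn}{\mathop{\textup{span}}}

\begin{document}

\title{A short proof of Busemann's theorem for $p$-convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Yaskin and Zvavitch proved that the intersection body of an origin-symmetric
$p$-convex body in $\R^n$ is $q$-convex with $1/q=(1/p-1)(n-1)+1$. We give a short
self-contained proof of this result and of its version for sections of any dimension.
The volume of a section is an integral of a negative power of the subadditive function
$\|\cdot\|_K^p$. Each integration along a line preserves subadditivity and lowers the
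power by one. The only geometric fact used is the inequality $|A+B|\ge|A|+|B|$ on the
real line. The same argument covers log-concave and $s$-concave measures.
\end{abstract}

\maketitle

\section{Introduction and Notations}

By a {\em body} we mean a compact subset $K$ of $\R^n$ that has interior points and is
star-shaped about the origin. Its {\em Minkowski functional} is
$\|x\|_K=\inf\{\la>0: x\in\la K\}$. We write $|x|$ for the Euclidean length of a vector
and $|A|$ for the Lebesgue measure of a set in the appropriate dimension.

A function $\phi:\R^n\to[0,\infty]$ is {\em subadditive} if
$\phi(x+y)\le\phi(x)+\phi(y)$ for all $x,y$. For $0<p\le1$, a body $K$ is
{\em $p$-convex} if $\|\cdot\|_K^p$ is subadditive. This amounts to saying that
$\la_1^{1/p}K+\la_2^{1/p}K\subset K$ whenever $\la_1,\la_2>0$ and $\la_1+\la_2=1$. If such
a body is symmetric, it contains two balls $\pm x+\delta B_2^n$, and hence the ball
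$2^{1-1/p}\delta B_2^n$. So $c|x|\le\|x\|_K\le C|x|$ for some $c,C>0$. Conversely, if a
positively $1$-homogeneous function $N$ obeys such bounds and $N^p$ is subadditive, then
$|N(x)^p-N(y)^p|\le C^p|x-y|^p$. Thus $N$ is continuous, and it is the Minkowski
functional of the $p$-convex body $\{N\le1\}$.

Following Lutwak \cite{Lu}, the {\em intersection body} $IK$ is given by
$$
\|v\|_{IK}=\frac{|v|}{|K\cap v^\perp|},\qquad v\in\R^n\setminus\{0\}.
$$
The starting point of the subject is a theorem of Busemann \cite{Bu}.

\begin{theorem}\label{th:bus}
If a convex body $K\subset\R^n$ is origin-symmetric, then $IK$ is convex.
\end{theorem}

Kim, Yaskin and Zvavitch \cite{KYZ} extended this to $p$-convex $K$. They showed that
$IK$ is then $q$-convex with $1/q=(1/p-1)(n-1)+1$, and that this value of $1/q$ cannot be
lowered by more than $\log_2(n-1)$. Their proof adapts the argument of Milman and Pajor
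\cite{MP}. It parametrizes two sections by volume, differentiates a power mean of the two
parametrizations, applies the Brunn--Minkowski inequality to the slices, and recovers $q$
through a chain of inequalities between means. We know of no other proof for $p<1$.

For $p=1$ there are several other proofs; see, for instance, Berck \cite{Be} and, for the
more general theorem of Ball \cite{Ba}, Langharst \cite{La}. The shortest one we know is
due to Cordero-Erausquin, Fradelizi, Paouris and Pivovarov \cite{CFPP}. It consists of a
change of variable and two applications of the dimensional Pr\'ekopa theorem on marginals
of convex functions. That theorem is not directly available for $p<1$, since neither
$\|\cdot\|_K$ nor $\|\cdot\|_K^p$ need be convex. This suggests a question.

{\it Can subadditivity do the work of convexity?}

In Section 2 we show that it can. The volume of a $k$-dimensional section of $K$ is,
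up to normalization, an integral of $(\|\cdot\|_K^p)^{-k/p}$ in $k-1$ variables.
Integrating $\phi^{-\beta}$ in one variable, with $\phi$ subadditive and $\beta>1$, gives
$\psi^{-(\beta-1)}$ with $\psi$ subadditive. After $k-1$ steps the exponent is
$$
\frac kp-(k-1)=\Big(\frac1p-1\Big)k+1,
$$
which is exactly the value of $1/q$ in \cite{KYZ}. The proof needs no transport map, no
differentiation, and no Brunn--Minkowski inequality beyond the elementary one on the line.
It does not use Theorem \ref{th:bus}, which it reproves when $p=1$.

The two ingredients have a history. The one-variable step, Lemma \ref{lem} below, is a
form of the one-dimensional Borell--Brascamp--Lieb inequality \cite{Bor}, \cite{BL}. We
prove it in full by comparing level sets of normalized functions, a method that goes back
to Henstock and Macbeath \cite{HM}; see also \cite{BL}, \cite{DU}. Iterating over the
coordinates is equally standard. Projective changes of variable were combined with such
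inequalities by Campi and Gronchi \cite{CG}, and later in \cite{CFPP} and \cite{AFS}.
Our contribution is to apply these tools to $\|\cdot\|_K^p$, which removes all the extra
work caused by $p<1$.

Sections 3 and 4 are not needed for the main theorem. There we use the same lemma to
obtain the results of \cite{KYZ} on log-concave and $s$-concave measures, which were
originally proved by two further, separate arguments.

\section{$p$-convexity of sections and intersection bodies}

Our aim is the following result, which is \cite[Theorem 2]{KYZ}.

\begin{theorem}\label{th:main}
Suppose that $0<p\le1$ and $1\le k\le n$. Let $K\subset\R^n$ be an origin-symmetric
$p$-convex body and let $E\subset\R^n$ be a subspace of dimension $k-1$. Put $N(0)=0$ and
$$
N(u)=\frac{|u|}{|K\cap\spn(u,E)|},\qquad u\in E^\perp\setminus\{0\}.
$$
Then $N$ is the Minkowski functional of a $q$-convex body in $E^\perp$, where
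$1/q=(1/p-1)k+1$.
\end{theorem}

We will use the fact that, for nonempty measurable $A,B\subset\R$ and measurable
$C\supset A+B$,
\begin{equation}\label{eq:line}
|C|\ge|A|+|B|.
\end{equation}
By inner regularity it suffices to check this for compact $A$ and $B$. In that case $C$
contains $A+\min B$ and $\max A+B$, and these two sets share only one point.

Below, a negative power of $0$ is $\infty$, and a negative power of $\infty$ is $0$.

\begin{lemma}\label{lem}
Let $\beta>1$ and $e\in\R^n\setminus\{0\}$. If $\phi:\R^n\to[0,\infty]$ is subadditive and
measurable on each line parallel to $e$, then
$$
\psi(x)=\left(\int_\R\phi(x+te)^{-\beta}\,dt\right)^{-1/(\beta-1)}
$$
is subadditive.
\end{lemma}

\begin{proof}
We may assume that $\inf\phi>0$: otherwise use the subadditive function
$\phi+\varepsilon$ and let $\varepsilon\downarrow0$, by monotone convergence. Take
$x_1,x_2$ with $\psi(x_1),\psi(x_2)<\infty$, and put $x_3=x_1+x_2$. The numbers
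$$
m_1=\inf_t\phi(x_1+te),\qquad m_2=\inf_t\phi(x_2+te),\qquad m_3=m_1+m_2
$$
are positive and finite. For $\tau>0$ and $i=1,2,3$ let
$$
A_i(\tau)=\{t\in\R:\ \phi(x_i+te)<\tau m_i\}.
$$
Subadditivity gives $A_3(\tau)\supset A_1(\tau)+A_2(\tau)$. The sets $A_1(\tau)$ and
$A_2(\tau)$ are both empty if $\tau\le1$ and both nonempty if $\tau>1$. Hence, by
\eqref{eq:line},
$$
|A_3(\tau)|\ge|A_1(\tau)|+|A_2(\tau)|\qquad\text{for all }\tau>0.
$$
Integrate this against $\beta\tau^{-\beta-1}d\tau$. By Tonelli's theorem,
$$
\int_0^\infty|A_i(\tau)|\,\beta\tau^{-\beta-1}d\tau
=\int_\R\left(\frac{\phi(x_i+te)}{m_i}\right)^{-\beta}dt=m_i^\beta\,\psi(x_i)^{1-\beta}.
$$
So, with $\la_i=m_i/m_3$ for $i=1,2$,
$$
\psi(x_3)^{1-\beta}\ge
\la_1\left(\frac{\psi(x_1)}{\la_1}\right)^{1-\beta}
+\la_2\left(\frac{\psi(x_2)}{\la_2}\right)^{1-\beta}
\ge\big(\psi(x_1)+\psi(x_2)\big)^{1-\beta},
$$
because $r\mapsto r^{1-\beta}$ is convex and $\la_1+\la_2=1$. Since $1-\beta<0$, this
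says that $\psi(x_3)\le\psi(x_1)+\psi(x_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The function $N$ is $1$-homogeneous, and it is comparable to $|\cdot|$ because $K$ lies
between two centered balls. So we only have to show that $N^q$ is subadditive.

Let $u\in E^\perp\setminus\{0\}$. Each point of $\spn(u,E)\setminus E$ can be written
uniquely as $r(u+z)$ with $r\ne0$ and $z\in E$. The volume element is
$|u|\,|r|^{k-1}dr\,dz$, and the point lies in $K$ exactly when $|r|\le\|u+z\|_K^{-1}$.
Integrating in $r$, we get
\begin{equation}\label{eq:section}
\frac1{N(u)}=\frac2k\int_E\|u+z\|_K^{-k}\,dz .
\end{equation}
(For $k=1$ the integral means the value at $z=0$.)

Choose an orthonormal basis $e_1,\dots,e_{k-1}$ of $E$. For $0\le j\le k-1$ put
$\beta_j=k/p-j$, and define Borel functions $\phi_j:\R^n\to[0,\infty]$ by
$$
\phi_j(x)^{-\beta_j}=\int_{\R^j}\|x+t_1e_1+\dots+t_je_j\|_K^{-k}\,dt_1\cdots dt_j .
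$$
The function $\phi_0=\|\cdot\|_K^p$ is subadditive by assumption. For $j\le k-2$ we have
$\beta_j>1$ and
$$
\phi_{j+1}(x)^{-(\beta_j-1)}=\int_\R\phi_j(x+te_{j+1})^{-\beta_j}\,dt ,
$$
so Lemma \ref{lem} passes subadditivity from $\phi_j$ to $\phi_{j+1}$. Hence $\phi_{k-1}$
is subadditive. Finally, $\beta_{k-1}=1/q$, so \eqref{eq:section} says that
$N^q=(k/2)^q\phi_{k-1}$ on $E^\perp\setminus\{0\}$. The triangle inequality for $N^q$ is
trivial when one of its three vectors is zero, and the proof is complete.
\end{proof}

The case $k=n-1$ is the statement about intersection bodies, \cite[Theorem 3]{KYZ}.

\begin{theorem}\label{th:IK}
If $n\ge2$, $0<p\le1$ and $K\subset\R^n$ is an origin-symmetric $p$-convex body, then
$IK$ is $q$-convex, where $1/q=(1/p-1)(n-1)+1$.
\end{theorem}

\begin{proof}
Any two vectors lie in a two-dimensional subspace $P$. Let $E=P^\perp$, and let $R$ be a
rotation of $P$ by $\pi/2$. For nonzero $v\in P$ we have $v^\perp=\spn(Rv,E)$, and so
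$\|v\|_{IK}=N(Rv)$. As $R$ is linear, Theorem \ref{th:main} with $k=n-1$ shows that
$\|\cdot\|_{IK}^q$ is subadditive on $P$.
\end{proof}

\begin{remark}
Symmetry served only to put the origin in the interior of $K$ and to combine the
contributions of $r>0$ and $r<0$ in \eqref{eq:section}. For any $p$-convex body with the
origin in its interior, the same proof gives Theorem \ref{th:main} with the half-space
$E+[0,\infty)u$ in place of $\spn(u,E)$.
\end{remark}

\section{Extension to log-concave measures}

Recall that $f:\R^n\to[0,\infty)$ is {\em log-concave} if
$f(\la_1y_1+\la_2y_2)\ge f(y_1)^{\la_1}f(y_2)^{\la_2}$ whenever $\la_1,\la_2>0$ and
$\la_1+\la_2=1$. Given a body $K$ and a real number $k>0$, set
$$
N_f(x)=\left(\int_0^\infty 1_K(rx)f(rx)\,r^{k-1}dr\right)^{-1/k},\qquad x\in\R^n .
$$
Functionals of this kind were introduced by Ball \cite{Ba}. The next statement contains
both Theorem 8 and Theorem 9 of \cite{KYZ}. Its proof uses the substitution $r=t^{-1/p}$
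from the proof of the latter; the case $p=1$ is the argument of \cite[Theorem 3.1]{CFPP}.

\begin{theorem}\label{th:ball}
Let $K\subset\R^n$ be a $p$-convex body, $0<p\le1$, and let $k>0$, $a\ge0$. Suppose that
$f$ is log-concave and
\begin{equation}\label{eq:a}
f(\la x)\ge\la^af(x)\qquad\text{for all }x\in\R^n,\ 0<\la\le1 .
\end{equation}
Then $N_f^q$ is subadditive, where
$\displaystyle\frac1q=\frac1p+\frac ak\Big(\frac1p-1\Big)$.
\end{theorem}

\begin{proof}
Put $g=1_Kf$ and $\beta=1+k/q=1+k/p+a(1/p-1)$. If $\la_1,\la_2>0$ and $\la_1+\la_2=1$,
then
\begin{equation}\label{eq:g}
g\big(\la_1^{1/p}y_1+\la_2^{1/p}y_2\big)\ge
\prod_{i=1}^2\big(\la_i^{a(1/p-1)}g(y_i)\big)^{\la_i}.
\end{equation}
Indeed, we may assume that $y_1,y_2\in K$. The point on the left then lies in $K$ and
equals $\sum_i\la_i(\la_i^{1/p-1}y_i)$, so \eqref{eq:g} follows from log-concavity and
\eqref{eq:a}.

Define $\phi$ on $\R^n\times\R$ by $\phi(x,t)=\infty$ for $t\le0$, and by
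$$
\phi(x,t)^{-\beta}=t^{-1-k/p}\,g(t^{-1/p}x)\qquad\text{for }t>0 .
$$
Given $t_1,t_2>0$, apply \eqref{eq:g} with $\la_i=t_i/(t_1+t_2)$ and $y_i=t_i^{-1/p}x_i$.
Since $(t_1+t_2)^{-1-k/p}=\la_i^{1+k/p}t_i^{-1-k/p}$, we obtain
$$
\phi(x_1+x_2,t_1+t_2)\le\prod_{i=1}^2\left(\frac{\phi(x_i,t_i)}{\la_i}\right)^{\la_i}
\le\phi(x_1,t_1)+\phi(x_2,t_2),
$$
the last step being the arithmetic-geometric mean inequality. Thus $\phi$ is subadditive.
The substitution $r=t^{-1/p}$ gives
$$
\left(\int_\R\phi(x,t)^{-\beta}dt\right)^{-1/(\beta-1)}
=\big(p\,N_f(x)^{-k}\big)^{-q/k}=p^{-q/k}N_f(x)^q,
$$
and it remains to apply Lemma \ref{lem} in the direction of the last coordinate.
\end{proof}

An even log-concave function satisfies \eqref{eq:a} with $a=0$, because $\la x$ is a
convex combination of $x$ and $-x$. For such $f$ the function $N_f^p$ is therefore
subadditive, which is \cite[Theorem 8]{KYZ}.

For a measure $\mu$ with density $f$, the body $I_\mu K$ is defined by
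$\|v\|_{I_\mu K}^{-1}=\int_{K\cap v^\perp}f$ for $v\in S^{n-1}$. As in \cite{KYZ}, its
study reduces to that of an ordinary intersection body.

\begin{corollary}
Let $\mu$ be a nonzero measure on $\R^n$, $n\ge2$, with an even log-concave density $f$,
and let $K$ be an origin-symmetric $p$-convex body. Then $I_\mu K$ is $q$-convex, where
$1/q=(1/p-1)(n-1)+1$.
\end{corollary}

\begin{proof}
We have $f\le f(0)$. Also, for some $\delta>0$ the symmetric convex set $\{f\ge\delta\}$
has positive volume, so it is a neighborhood of the origin. Hence $N_f$, taken with
$k=n-1$, is comparable to $|\cdot|$, and $L=\{N_f\le1\}$ is a symmetric $p$-convex body.
In polar coordinates,
$$
\int_{K\cap v^\perp}f=\int_{S^{n-1}\cap v^\perp}N_f(\theta)^{-(n-1)}d\theta
=(n-1)\,|L\cap v^\perp| .
$$
So $I_\mu K$ is a dilate of $IL$, and Theorem \ref{th:IK} applies.
\end{proof}

\section{$s$-concave measures without symmetry}

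Let $0<s<1/n$ and $a=1/s-n$. By Borell's characterization \cite{Bor}, an $s$-concave
measure with $n$-dimensional support has a density $f$ such that $f^{1/a}$ is concave on
an open convex set $\Omega$ and $f=0$ outside $\Omega$. For such densities we recover
\cite[Theorem 9]{KYZ}.

\begin{corollary}
Let $f$ and $\Omega$ be as above, let $K\subset\Omega$ be a $p$-convex body, and let
$k>0$. Then $N_f^q$ is subadditive, where
$$
\frac1q=\frac1p+\frac1k\Big(\frac1s-n\Big)\Big(\frac1p-1\Big).
$$
\end{corollary}

\begin{proof}
The function $f$ is log-concave on $\R^n$. Since $0\in K\subset\Omega$, for $x\in\Omega$
and $0<\la\le1$ we have
$$
f(\la x)^{1/a}\ge\la f(x)^{1/a}+(1-\la)f(0)^{1/a}\ge\la f(x)^{1/a}.
$$
This is \eqref{eq:a}, which is trivial for $x\notin\Omega$. Now apply Theorem
\ref{th:ball}.
\end{proof}

\end{document}
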